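\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{restateDegree}{Theorem \ref{thm:degree}}
\newtheorem*{restateBinary}{Theorem \ref{thm:binary}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Anagrams in Binary Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty word is an anagram if its second half is a rearrangement of its first half. Wilson and Wood proved that no fixed number of colours suffices to colour every graph of maximum degree $3$ so that no path reads an anagram. We give a short proof that applies the pigeonhole principle once, directly to the complete binary tree. It needs neither the auxiliary graph of Wilson and Wood nor the Ramsey-type lemma that Kam\v{c}ev, {\L}uczak and Sudakov used for binary trees. A more careful count shows that the complete binary tree of height $h$ needs more than $\frac12\sqrt{h}$ colours, improving the earlier bound of $\sqrt{h/\log_2 h}$.
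\end{abstract}

\section{Introduction}

A word $XY$ is an \textit{anagram} if $X$ is non-empty and $Y$ is a permutation of $X$. It is a \textit{square} if, in addition, $Y=X$. Thue \cite{Thue} showed that arbitrarily long words on three symbols can avoid squares, and Ker\"anen \cite{Keranen} showed that arbitrarily long words on four symbols can avoid anagrams.

Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} carried these notions from words to graphs. Call a colouring of the vertices of a graph $G$ \textit{anagram-free} if the colours along a path of $G$ never form an anagram. The least number of colours in such a colouring is the \textit{anagram-free chromatic number} $\phi(G)$.

\subsection{Bounding by maximum degree}

Alon et al.\ \cite{AGHR} proved that $O(\Delta^2)$ colours suffice to avoid squares in a graph of maximum degree $\Delta$, and asked whether some function of $\Delta$ also suffices for anagrams. For $\Delta\leq 2$, five colours are enough by Ker\"anen's theorem. Wilson and Wood \cite{WW} and, independently, Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS} showed that the answer is negative for $\Delta=3$. The following is Theorem~1 of \cite{WW}.

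\begin{theorem}\label{thm:degree}
The anagram-free chromatic number is unbounded on the class of graphs with maximum degree $3$.
\end{theorem}

Both original proofs find two paths from a root that carry the same multiset of colours, and then discard their common part. The two remaining pieces are rearrangements of each other, but in a tree they are separated by the vertex at which the paths fork. Each proof prepares for this obstacle in advance.

Wilson and Wood change the graph. They build a tree that branches at every second level and add an edge between each pair of siblings, so that the fork can be bypassed. (A version with maximum degree $4$ appears in \cite[Proposition~2.4]{KLS}.) Kam\v{c}ev et al.\ keep the complete binary tree. They first prove, by induction, a Ramsey-type lemma that supplies a large subtree whose root, branch vertices and leaves all have one colour. The fork can then stand in for an endpoint of the path. Cheilaris, Keszegh and P\'alv\"olgyi \cite[Theorem~3.5]{CKP} had used the same two steps for parity colourings. Theorem~\ref{thm:degree} also follows from the much longer argument of Bazargani, Carmi, Dujmovi\'c and Morin \cite{BCDM} for $2\times n$ grids.

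Our proof has no preparatory step. It cuts each root-to-leaf path at the last left turn of each colour, and applies the pigeonhole principle to all the cuts together. Whatever colour the fork has, a suitable cut is then available. This choice of cuts is the only new ingredient. Counting multisets and discarding the common part come from \cite{KLS,WW}, and exchanging the fork for an endpoint comes from \cite{CKP,KLS,WW}.

\subsection{Bounding $\phi$ on binary trees}

Let $T_h$ denote the \textit{complete binary tree of height $h$}, in which each non-leaf vertex has a left child and a right child, and all $2^h$ leaves have distance $h$ from the root. We prove Theorem~\ref{thm:degree} by showing that $\phi(T_h)$ is unbounded. For this stronger statement, our argument removes the induction and the passage to a subtree from the proof in \cite{KLS}.

For Theorem~\ref{thm:degree} alone the saving is more modest, because the proof in \cite{WW} is already short: we dispense with its construction at the cost of one definition. On the other hand, our argument also shows that $\phi$ is unbounded on trees, which is Theorem~3 of \cite{WW} and has a separate, longer proof there.

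Kam\v{c}ev et al.\ \cite[Proposition~1.1]{KLS} proved that $\phi(T_h)\geq\sqrt{h/\log_2 h}$, and we are not aware of any later improvement. Our argument allows the logarithm to be removed.

\begin{theorem}\label{thm:binary}
For every integer $h\geq 1$, $\phi(T_h)>\frac12\sqrt{h}$.
\end{theorem}

\section{Lower Bounds}

For a coloured path $P$, write $M(P)$ for the multiset of colours on its vertices. A root-to-leaf path of $T_h$ \textit{turns left} at $v$ if it contains the left child of $v$, and \textit{turns right} at $v$ if it contains the right child of $v$.

\subsection{Maximum degree 3}

\begin{restateDegree}
The anagram-free chromatic number is unbounded on the class of graphs with maximum degree $3$.
\end{restateDegree}

\begin{proof}
Given $c\geq1$, take $h$ with $2^h>(h+1)^{c^2}$, and colour $T_h$ with $1,\dots,c$ in any way. For a root-to-leaf path $P$ and a colour $i$, let $P_i$ be the initial segment of $P$ that ends at the last vertex of colour $i$ where $P$ turns left. If there is no such vertex, let $P_i$ be empty. Call $(M(P_1),\dots,M(P_c))$ the \textit{signature} of $P$. A signature is given by $c^2$ multiplicities in $\{0,\dots,h\}$, so two of the $2^h$ root-to-leaf paths, say $P$ and $Q$, have the same signature.

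Let $v$ be the last common vertex of $P$ and $Q$, where $P$ turns left and $Q$ turns right, and let $i$ be the colour of $v$. The segments $P_i$ and $Q_i$ have equally many vertices. Now $P_i$ reaches $v$ and $Q_i$ cannot end at $v$, so both continue past $v$. After $v$ they read $Ui$ and $Wi$ respectively, where $W$ is a permutation of $U$ because $M(P_i)=M(Q_i)$. The path joining their ends therefore reads $i\,\overline{U}\,i\,W\,i$, where $\overline{U}$ is $U$ reversed (see Figure~\ref{fig:fork}). Deleting its last vertex leaves the anagram $(i\overline{U})(iW)$. Hence $\phi(T_h)>c$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=1.2pt,
  vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=0.5cm},
  dot/.style={circle,fill,inner sep=0pt,minimum size=0.15cm}]
\draw[yellow,line width=7pt] (-2,-1.8)--(0,0)--(1.65,-1.485);
\draw (0,1.2)--(0,0);
\draw (0,0)--(-2,-1.8) node[midway,above left=2pt] {$U$};
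\draw (0,0)--(2,-1.8) node[midway,above right=2pt] {$W$};
\draw[dashed] (-2,-1.8)--(-2.7,-2.8);
\draw[dashed] (2,-1.8)--(1.3,-2.8);
\node[dot,label=right:{root}] at (0,1.2) {};
\node[vertex,label=right:{$v$}] at (0,0) {$i$};
\node[vertex,label=left:{end of $P_i$}] at (-2,-1.8) {$i$};
\node[vertex,label=right:{end of $Q_i$}] at (2,-1.8) {$i$};
\node[dot,label=below:{$P$}] at (-2.7,-2.8) {};
\node[dot,label=below:{$Q$}] at (1.3,-2.8) {};
\end{tikzpicture}
\caption{Two paths with the same signature, with the anagram highlighted. The words $U$ and $W$ are read downwards and may be empty.}
\label{fig:fork}
\end{figure}

The completeness of the tree was used only to count its leaves. Thus any rooted tree of height $h$ with at most two children per vertex and with $\phi\leq c$ has at most $(h+1)^{c^2}$ leaves. In particular, for fixed $c$, a subdivision of $T_h$ with $\phi\leq c$ must subdivide some edge exponentially many times in $h$. This recovers a result of Wilson and Wood \cite{WWsub}.

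\subsection{Complete binary trees}

The count above ignores the fact that the segments $P_1,\dots,P_c$ are nested. Taking this into account gives the sharper bound.

\begin{restateBinary}
For every integer $h\geq 1$, $\phi(T_h)>\frac12\sqrt{h}$.
\end{restateBinary}

\begin{proof}
Consider an anagram-free colouring of $T_h$ with colours $1,\dots,c$, and put $m:=c^2$. By the second paragraph of the previous proof, which holds for every $h$, the $2^h$ root-to-leaf paths have distinct signatures.

Given such a path $P$, choose a permutation $\sigma$ of the colours with $P_{\sigma(1)}\subseteq\dots\subseteq P_{\sigma(c)}$, and let $P_{\sigma(0)}$ be empty. For $j,k\in\{1,\dots,c\}$, let $a_{jk}$ be the number of vertices of colour $j$ that lie in $P_{\sigma(k)}$ but not in $P_{\sigma(k-1)}$. These $m$ non-negative integers have sum at most $h$, so they can be chosen in at most $\binom{h+m}{m}$ ways. Together with $\sigma$ they determine the signature of $P$. Hence
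\begin{align*}
2^h\leq c!\binom{h+m}{m}.
\end{align*}

The binomial theorem gives $\binom{h+m}{m}4^h\leq5^{h+m}$. Also, $j\leq1.3^{2j-1}$ for every integer $j\geq1$. Indeed, this holds for $j\in\{1,2\}$, and each further step multiplies the left side by at most $1.5$ and the right side by $1.69$. Taking the product over $j\leq c$ gives $c!\leq1.3^{m}$. Therefore $2^h\leq 6.5^m(5/4)^h$. Since $6.5<1.6^4$,
\begin{align*}
1.6^h\leq6.5^{m}<1.6^{4m},
\end{align*}
and so $h<4c^2$.
\end{proof}

\section{Open Problems}

Colouring by depth gives $\phi(T_h)\leq h+1$, so the growth of $\phi(T_h)$ lies between $\sqrt h$ and $h$. Is it linear? The graphs of Wilson and Wood \cite{WW} need $\Omega(h/\log h)$ colours at height $h$, so their sibling edges still give a better bound than is known for the tree itself.

A colouring is a \textit{parity colouring} if on every path some colour occurs an odd number of times. Such colourings are anagram-free, so a linear lower bound on $\phi(T_h)$ would also close the nearly quadratic gap between the bounds for parity colourings of $T_h$ in \cite{CKP,Soukup}.

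\end{document}
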